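\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bw}{\bar\omega}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Frequency range and continuous spectrum of inertial oscillations
of rotating neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectrum of uniformly rotating, isentropic relativistic stars
in the Cowling approximation, without expanding the perturbation equations
in the rotation rate $\Omega$ or in spherical harmonics. For every
azimuthal index $m$ we prove that the essential spectrum is the band
$|\sigma+m\Omega|\le\Lambda$, where $\Lambda$ is the largest redshifted
vorticity in the star. We then prove that this band has an absolutely
continuous part of infinite multiplicity whenever the equilibrium satisfies
an explicit inequality at one point of the rotation axis. The eigenmodes
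are then incomplete, and there are solutions whose entire energy collects
on the axis. For small nonzero $\Omega$ the inequality holds if the moment
of inertia obeys $I<MR^2/(3-4M/R)$. We prove this bound for all polytropes
with $\Gamma\le2$ and central sound speed at most $c/\sqrt2$.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

The response of a rotating neutron star to tides, and the saturation of its
$r$-mode instability, are usually calculated by expanding the fluid motion
in eigenmodes. For the motions restored by the Coriolis force it is not
obvious that this can be done. Which frequencies do they cover? Are the
inertial modes complete, or is part of the spectrum continuous?

In Newtonian theory the inertial modes of an incompressible ellipsoid are
complete \cite{backus}, and normal modes are also expected for coreless
barotropic stars \cite{ivanov}. Containers of other shapes can have a
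continuous spectrum \cite{ralston}. The essential spectrum of Newtonian
planets with nonzero surface density has been determined by de Hoop, Holman
and Iantchenko \cite{dehoop}.

In relativity, frame dragging gives a continuous spectrum to Kojima's
slow-rotation equation for purely axial perturbations \cite{kojima,beyer}.
That equation does not describe isentropic stars, in which axial and polar
terms mix and discrete modes are found \cite{laf}. Ruoff, Stavridis and
Kokkotas \cite{rsk} kept this coupling up to a maximal harmonic index and
obtained continuous bands, but the bands change with the truncation.
Lockitch, Andersson and Watts \cite{law} argued that only individual modes
should be present.

Boutloukos and Nollert \cite{bn} computed the frequency distribution of
rapidly rotating polytropes in the Cowling approximation. Their inertial
frequencies filled a finite range, ending at about $1.674\,\Omega$ for
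$m=0$. Their method could neither confirm nor exclude a continuous part.
Kastaun \cite{kastaun} reduced the same problem to a scalar equation, found
the local frequency at which it changes type, and extracted low-order modes
from simulations. Individual inertial modes of rapidly rotating stars have
now been computed in full general relativity \cite{gao}. As far as we know,
the existence of a continuous spectrum for the untruncated equations has
remained open, even in the Cowling approximation.

Here we work in the setting of Ref.~\cite{bn}. We determine the frequency
range exactly and show that a continuous part exists under an explicit
condition. The reason is that in relativity the local inertial frequency
varies through the star, so that the rotation axis can trap waves.

Several ideas come from elsewhere. A similar trapping of near-inertial
waves is known in ocean vortices \cite{kunze}. That attracting rays produce
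a continuous spectrum was proved for model operators on closed surfaces by
Colin de Verdi\`ere and Saint-Raymond \cite{cdvsr,cdv}. Our distinction
between oscillatory and monotone approach to the axis, and the resonances
met in the second case, follow the scattering theory of potentials of
degree zero \cite{hs,hmv}.

Section~\ref{setup} formulates the problem. Section~\ref{range} determines
the frequency range and Section~\ref{cont} the continuous spectrum. We
discuss the results and their limits in Section~\ref{concl}. The longer
estimates are in two appendices. We use geometrized units.

\section{Problem set-up}
\label{setup}
\subsection{Equilibrium background}

In cylindrical quasi-isotropic coordinates the metric is
\begin{equation}
ds^2=-e^{\gamma+\rho}dt^2+e^{2\alpha}(d\varpi^2+dz^2)
     +e^{\gamma-\rho}\varpi^2(d\phi-\omega\,dt)^2 .
\end{equation}
The fluid rotates with constant angular velocity $\Omega>0$. Put
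$\varphi=\phi-\Omega t$, $\bw=\Omega-\omega$ and $V=\varpi\bw e^{-\rho}$.
Completing the square gives
\begin{equation}\label{metric}
ds^2=N^2\left[-(dt+A)^2+q\right],\qquad A=-\cA\,d\varphi,
\end{equation}
where
\begin{gather*}
N^2=e^{\gamma+\rho}(1-V^2),\qquad
\cA=\frac{e^{-2\rho}\varpi^2\bw}{1-V^2},\\
N^2q=e^{2\alpha}(d\varpi^2+dz^2)
     +\frac{e^{\gamma-\rho}\varpi^2}{1-V^2}\,d\varphi^2 .
\end{gather*}
All vector operations and volume integrals below refer to the three-metric
$q$. In particular $|A|=|V|$. Let $n$ be the rest-mass density,
$h=(\epsilon+p)/n$ the specific enthalpy and $C_s^2=dp/d\epsilon$.
Equilibrium requires $hN=\mu$, a constant.

We assume that the background is smooth inside the star, that the surface
is $C^1$, and that the metric is $C^1$ up to the surface, with $C_s\le1$
and $\max|V|<1$. At small depth $d$ below the surface, $C_s^2/d$ and
$n/d^{\nu}$ are to lie between positive constants for some $\nu>0$. This is
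the behavior of a polytrope $p=\kappa n^\Gamma$,
$\epsilon=n+p/(\Gamma-1)$ below the mass-shedding limit, with
$\nu=1/(\Gamma-1)$.

The Newtonian vector $2\boldsymbol\Omega$ is replaced by the redshifted
vorticity
\begin{equation}\label{B}
B=-\operatorname{curl}A,\qquad
|B|=Ne^{-\alpha}\left|\frac{V}{\cA}\right|
    \sqrt{(\partial_\varpi\cA)^2+(\partial_z\cA)^2}.
\end{equation}
It is meridional and tangent to the level surfaces of $\cA$. Its magnitude
agrees with the critical frequency of Ref.~\cite{kastaun}.

On the axis $|B|$ equals $b=2|\bw|$. At an axis point with $b>0$, let $b'$
be the derivative of $b$ along the axis. Let $b_\perp$ be the second
derivative of $|B|$ along the meridional curve that leaves this point and
stays orthogonal to $B$. Both derivatives are with respect to arc length.
Where $b'\ne0$ we define
\begin{equation}\label{D}
D=-\frac{b\,b_\perp}{b'^2}
 =-\frac{b}{(\partial_zb)^2}\left[\partial_\varpi^2|B|
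  +\tfrac12\,\partial_zb\;\partial_z\ln(be^{-2\rho})\right]_{\varpi=0}.
\end{equation}
The second form holds because the curve is a gradient line of $\cA$, with
$dz/d\varpi=\frac12\varpi\,\partial_z\ln(be^{-2\rho})+O(\varpi^3)$. The
number $D$ is unchanged by conformal rescalings of $q$ and by constant
rescalings of $B$.

\subsection{Perturbations}

We keep the metric fixed and use the variables $\psi=\delta h/h$ and
$w^i=N\delta u^i$ in corotating coordinates. From Eq.~(\ref{metric}),
$\delta u^t=-A\cdot w/N$ and
\[
hu_adx^a=-\mu(dt+A),\qquad
\delta(hu_a)dx^a=\mu\left[w_idx^i-\psi(dt+A)\right].
\]
Linearizing the Euler equation $u^a\nabla_{[a}(hu_{b]})=0$ and the
continuity equation $\nabla_a(nu^a)=0$ then gives
\begin{subequations}\label{eom}
\begin{align}
\partial_t(w-A\psi)+B\times w+\nabla\psi&=0,\\
\partial_t(C_s^{-2}\psi-A\cdot w)+n_*^{-1}\nabla\cdot(n_*w)&=0,
\end{align}
\end{subequations}
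with $n_*=nN^3$. These equations are exact in $\Omega$.

Let $\mathcal H$ be the Hilbert space of pairs $U=(w,\psi)$ with
\[
\langle U,U\rangle_0=\int\left(|w|^2+C_s^{-2}|\psi|^2\right)n_*<\infty .
\]
We regard $\nabla$ as a closed operator from the second component to the
first, with its maximal domain. Its adjoint is
$\nabla^*w=-C_s^2n_*^{-1}\nabla\cdot(n_*w)$. The domain of $\nabla^*$
expresses that the flux $n_*w$ through the surface vanishes. Since $n_*=0$
there, all perturbations that are regular up to the surface are admitted.
Equations~(\ref{eom}) read $K\partial_tU=iL_0U$, where
\[
KU=(w-A\psi,\ \psi-C_s^2A\cdot w),\qquad
L_0U=i(B\times w+\nabla\psi,\ -\nabla^*w).
\]
Both operators are self-adjoint. The operator $K$ is bounded, and
$K\ge1-\max C_s|V|>0$. Hence $L=K^{-1}L_0$ is self-adjoint for the
equivalent norm $\|U\|^2=\langle U,KU\rangle_0$, which is the conserved
energy. The solutions are $e^{itL}U$.

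The operator $L$ preserves the azimuthal dependence $e^{im\varphi}$. A
point $\lambda$ of its spectrum is a corotating frequency, and a distant
observer sees $\sigma=\lambda-m\Omega$. The essential spectrum is what
remains when isolated eigenvalues of finite multiplicity are removed. It
may consist entirely of eigenvalues and their limit points. The states
belonging to the absolutely continuous spectrum, in contrast, are
orthogonal to every eigenmode.

\subsection{Analytical procedure}

We will construct approximate solutions $e^{i\Phi}(w,\psi)$ with a real
axisymmetric phase $\Phi$. Write $\nabla\Phi=ke_0$ with $|e_0|=1$. Choose
complex unit vectors $e_+$ and $e_-=\bar e_+$ with
$e_0\times e_\pm=\mp ie_\pm$, and expand $w=w_+e_++w_-e_-+w_0e_0$. With a
bilinear dot product, define
\begin{gather*}
H=B\cdot e_0,\qquad \beta_\pm=\pm iB\cdot e_\pm,\qquad
T=\partial_t+i(\partial_t\Phi),\\
\delta_\pm=e_\pm\cdot(\nabla-AT),\qquad
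\cD w=n_*^{-1}\nabla\cdot(n_*w)-A\cdot Tw .
\end{gather*}
Then $B\times e_\pm=\mp iHe_\pm+\beta_\pm e_0$ and $A\cdot e_0=0$. After
division by $e^{i\Phi}$, the left sides of Eqs.~(\ref{eom}) have the
components
\begin{subequations}\label{res}
\begin{align}
\cR_\pm&=(T\mp iH)w_\pm-\beta_\mp w_0+\delta_\mp\psi,\\
\cR_0&=Tw_0+\beta_+w_++\beta_-w_-+e_0\cdot\nabla\psi+ik\psi,\\
\cR_c&=C_s^{-2}T\psi+\cD w+ikw_0 .
\end{align}
\end{subequations}
No term has been dropped.

\section{Frequency range}
\label{range}

\noindent\textbf{Result 1.} \emph{Let $\Lambda$ be the maximum of $|B|$
over the star. For every $m$ the essential spectrum is
\begin{equation}\label{band}
-m\Omega-\Lambda\le\sigma\le-m\Omega+\Lambda .
\end{equation}
Outside this band there are only isolated eigenvalues of finite
multiplicity. They are unbounded in both directions.}
\medskip

We first show that the domain of $\nabla$ is compactly embedded in the
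space of $\psi$. Choose $j$ with $\max(-1,\nu-2)<j<\nu-1$. For $j>-1$ and
functions vanishing at large $d$, Hardy's inequality states
$\int_0^\infty d^j|\psi|^2\le4(j+1)^{-2}\int_0^\infty d^{j+2}|\psi'|^2$.
Apply it across the surface with a partition of unity. Since $j+2>\nu$,
\[
\int d^{j}|\psi|^2\le C\int d^\nu\left(|\nabla\psi|^2+|\psi|^2\right).
\]
On a bounded subset of the domain, the layer $d<d_0$ therefore contributes
$O(d_0^{\nu-1-j})$ to $\int n_*C_s^{-2}|\psi|^2$. Rellich's theorem applies
below this layer, and compactness follows.

Now let $\lambda$ be in the essential spectrum. By Weyl's criterion there
is a normalized sequence $(w_l,\psi_l)$ tending weakly to zero for which
\[
i\lambda(w_l-A\psi_l)+B\times w_l+\nabla\psi_l\to0,\qquad
i\lambda(\psi_l-C_s^2A\cdot w_l)-\nabla^*w_l\to0 .
\]
Thus $\nabla\psi_l$ and $\nabla^*w_l$ are bounded. Compactness gives
$\psi_l\to0$ in norm. Consequently $\langle w_l,w_l\rangle_0\to1$ and
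$\langle w_l,\nabla\psi_l\rangle_0=\langle\nabla^*w_l,\psi_l\rangle_0\to0$.
The product of the first relation with $w_l$ gives
$|\lambda|=\lim|\langle w_l,B\times w_l\rangle_0|\le\Lambda$.

Conversely, let $|\lambda|<\Lambda$. There is a circle around the axis,
inside the star, on which $|B|>|\lambda|$. Since $B$ is meridional, there
is an axisymmetric function $S$ with $B\cdot\nabla S/|\nabla S|=\lambda$ on
this circle. Take $\Phi=\lambda t+\tau S$, an axisymmetric frame, and a
smooth $u\propto e^{im\varphi}$ supported close to the circle. Set
\[
w_+=u,\quad w_-=0,\quad w_0=\frac ik\cD(ue_+),\quad\psi=\frac ik\beta_+u .
\]
As $\tau\to\infty$, all residuals (\ref{res}) are $O(1/\tau)$ except for
the term $i(\lambda-H)u$ in $\cR_+$. This term is arbitrarily small
relative to $u$ if the support is thin enough. Hence the whole interval
$[-\Lambda,\Lambda]$ belongs to the spectrum for this $m$, and therefore to
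the essential spectrum.

Finally, the states $U=e^{i\tau S}u\,(\pm e_0,C_s)$ have fixed norm, while
$\langle U,L_0U\rangle_0\to\mp\infty$. The spectrum is therefore unbounded
in both directions, which gives the infinite family of pressure modes. This
proves Result~1.

\section{Continuous spectrum}
\label{cont}
\subsection{Arbitrary rotation}

\noindent\textbf{Result 2.} \emph{Let $\mathcal Z$ be the open set of axis
points inside the star at which $b>0$, $b'\neq0$ and $D>0$. For every $m$,
the absolutely continuous spectrum contains the intervals
\begin{equation}\label{ac}
\sigma=-m\Omega\pm2\,[\Omega-\omega(z)],\qquad z\in\mathcal Z,
\end{equation}
with infinite multiplicity. If $\mathcal Z$ is not empty, there is for
every $m$ an infinite-dimensional space of solutions orthogonal to all
eigenmodes. Their energy outside any fixed neighborhood of the axis tends
to zero as $t\to\infty$.}
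\medskip

The following ray picture motivates the proof. The local frequency of short
waves is $H$. Along a ray near the axis the wave number grows as $b't$, and
the transverse position obeys $d(t^2\dot X)/dt=-DX$. Thus
$X\propto t^{-\eta}$ with $\eta^2-\eta+D=0$, and for $D>0$ the rays
approach the axis. We construct wave packets that follow these rays and
then show that exact solutions approach the packets.

\emph{The phase.} Fix a point $s_0$ of $\mathcal Z$. The axis is a geodesic
of $q$, and we use Fermi coordinates $(X^1,X^2,s)$ around it, so that
$q=dX^2+ds^2+O(|X|^2)$. We direct $s$ so that $b'>0$. Reversing the
orientation of space changes the sign of $B$ but not $B\times w$. We may
therefore assume that the coordinates are positively oriented and that
$B=b\,\partial_s$ on the axis. By axisymmetry there are functions $b_2(s)$
and $\vartheta(s)$ with
\[
|B|=b+\tfrac12b_2|X|^2+O(|X|^4),\qquad
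B/|B|=\partial_s+\vartheta\,X\cdot\partial_X+O(|X|^2).
\]
Along a curve orthogonal to $B$, $s$ changes by $-\vartheta|X|^2/2$ to
leading order. Hence $b_\perp=b_2-\vartheta b'$.

On a short interval $\Sigma$ around $s_0$ we distinguish two cases:
\begin{align*}
\text{(a)}\quad&D(s_0)\ge\tfrac14, &\eta&=\tfrac12;\\
\text{(b)}\quad&0<D(s_0)<\tfrac14,
   &\eta(s)&=\tfrac12-\sqrt{\tfrac14-D(s)} .
\end{align*}
Let $\eta_0=\eta(s_0)$, and let $J$ be the smallest integer with
$2J\eta_0\ge1$. We take $\Phi=tS$, where
\[
S=b+\frac12\Big(\vartheta b'-\frac{\eta b'^2}{b}\Big)|X|^2
  +\sum_{2\le j<J}S_j(s)|X|^{2j}.
\]
The part of $B$ orthogonal to $e_0$ is then
$\eta b'X\cdot\partial_X+O(|X|^2)$. With $X_\pm=(X^1\pm iX^2)/\sqrt2$, this
gives
\begin{align}
\beta_\pm&=\pm i\eta b'X_\pm+O(|X|^2),\label{beta}\\
S-H&=\frac{b'^2}{2b}\,(\eta^2-\eta+D)\,|X|^2+O(|X|^4).\nonumber
\end{align}
In case (a), $J=1$. In case (b) the quadratic term vanishes. Adding
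$S_j|X|^{2j}$ to $S$, with $j\ge2$, changes $H$ by
$2j\eta S_j|X|^{2j}+O(|X|^{2j+2})$. It thus changes the coefficient of
$|X|^{2j}$ in $S-H$ by $(1-2j\eta)S_j$. For $j<J$ the factor $1-2j\eta$ is
nonzero on a short $\Sigma$, so these coefficients can be removed in turn.
In both cases we obtain, with a smooth real function $c$,
\begin{equation}\label{eik}
S-H=c(s)|X|^{2J}+O(|X|^{2J+2}).
\end{equation}

\emph{The amplitude.} Let $f(s,Y)$ be smooth with compact support in
$\Sigma\times\mathbb R^2$. For $t\ge1$ define $v(t,s,Y)$ by $v|_{t=1}=f$
and
\begin{subequations}\label{prof}
\begin{align}
it\,\partial_tv&=-\frac{b}{2b'^2}\Delta_Yv
   +\frac{b'^2}{2b}\left(D-\tfrac14\right)|Y|^2v&&\text{in case (a)},
   \label{profa}\\
i\,\partial_tv&=c\,t^{-2J\eta}|Y|^{2J}v&&\text{in case (b)}.\label{profb}
\end{align}
\end{subequations}
Here $s$ is only a parameter. Both equations conserve $\int|v|^2d^2Y$ and
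commute with rotations of $Y$. Put
\begin{equation}\label{u}
u=\chi(|X|)\,t^{\eta}\,v(t,s,t^\eta X),
\end{equation}
where the smooth cutoff $\chi$ equals one near the axis and vanishes
outside a thin tube. For $e_+$ we take the normalized projection of
$\partial_1+i\partial_2$ onto the eigenspace $e_0\times e=-ie$.

The wave packet $U_f(t)=e^{itS}(w,\psi)$ is defined by $w_+=u$,
$w_0=w_0^{(1)}+w_0^{(2)}$ and, successively,
\begin{equation}\label{packet}
\begin{aligned}
w_0^{(1)}&=\frac ik\,\cD(ue_+),\\
\psi&=\frac ik\left(\beta_+u+Tw_0^{(1)}\right),\\
w_-&=\frac{i}{S+H}\left(\delta_+\psi-\beta_+w_0^{(1)}\right),\\
w_0^{(2)}&=\frac ik\left[C_s^{-2}T\psi
           +\cD\big(w_-e_-+w_0^{(1)}e_0\big)\right],
\end{aligned}
\end{equation}
where $k=t|\nabla S|$ and $T=\partial_t+iS$. It is smooth and compactly
supported inside the star, so it lies in the domain of $L$.

In Appendix~\ref{errors} we prove that, for $\Sigma$ short enough, there is
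a $\delta>0$ such that for every $f$
\begin{gather}
\|(\partial_t-iL)U_f\|=O(t^{-1-\delta}),\label{est1}\\
\|U_f-e^{itS}(ue_+,0)\|+\big\||X|u\big\|_{L^2}+\|\partial_tu\|_{L^2}
   =O(t^{-\delta}).\label{est2}
\end{gather}

\emph{Exact solutions.} We now use Cook's argument \cite{cook}. By
Eq.~(\ref{est1}) the time derivative of $e^{-itL}U_f(t)$ is integrable.
Hence
\[
Wf=\lim_{t\to\infty}e^{-itL}U_f(t)
\]
exists, and the exact solution $e^{itL}Wf$ differs from $U_f(t)$ by
$O(t^{-\delta})$ in norm. Equation~(\ref{est2}) and the conservation of
$\int|v|^2d^2Y$ give
\[
\|Wf\|^2=\lim_{t\to\infty}\|U_f(t)\|^2=\int n_*|_{X=0}\,|f|^2\,ds\,d^2Y .
\]
Thus $W$ extends to an isometry from this weighted space
$L^2(\Sigma\times\mathbb R^2)$ into $\mathcal H$.

For fixed $\tau$ we have $e^{i\tau S}-e^{i\tau b}=O(|X|^2)$. Also, the map
$f\mapsto u$ commutes with multiplication by functions of $s$.
Equation~(\ref{est2}) therefore gives
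$\|U_f(t+\tau)-U_{e^{i\tau b}f}(t)\|\to0$, and hence
\begin{equation}
e^{i\tau L}\,W=W\,e^{i\tau b(s)} .
\end{equation}
The range of $W$ is thus invariant, and on it $L$ is unitarily equivalent
to multiplication by $b(s)$. Since $b'>0$, this operator has purely
absolutely continuous spectrum covering $b(\Sigma)$.

Rotations multiply the field $e_+$ by the same phase as
$\partial_1+i\partial_2$. If $f$ has angular index $j$ in $Y$, then $Wf$
has $m=j+1$, or $m=-(j+1)$ if the angle of $X$ runs against $\varphi$.
Every $m$ therefore occurs. The dependence of $f$ on $|Y|$ remains free,
which gives infinite multiplicity. Complex conjugation maps $(m,\lambda)$
to $(-m,-\lambda)$ and supplies the other sign in Eq.~(\ref{ac}).

By Eq.~(\ref{est2}), the energy of $e^{itL}Wf$ outside any fixed tube tends
to zero for smooth $f$. By density this holds on the whole range of $W$.
Since $s_0\in\mathcal Z$ was arbitrary, Result~2 is proved.

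\subsection{Slow rotation}
\label{slow}

It remains to show that $D>0$ occurs in ordinary stars. Consider a sequence
of equilibria that tends to a spherical star as $\Omega\to0$. We make the
regularity assumption that underlies Hartle's expansion \cite{hartle}: the
surface converges, and the metric functions and $\omega/\Omega$ converge,
in $C^1$ up to the surface and in $C^3$ on compact subsets of the interior.
The limit is used only to evaluate $\Lambda$ and the sign of $D$. The
perturbation equations are not expanded.

\medskip
\noindent\textbf{Result 3.} \emph{Let the spherical star have mass $M$,
radius $R$ and moment of inertia $I$, and an energy density that does not
increase outwards.}
\begin{enumerate}
\item[(i)] \emph{As $\Omega\to0$, $\Lambda/\Omega\to2(1-2I/R^3)$.}
\item[(ii)] \emph{Suppose that
\begin{equation}\label{crit}
\frac{I}{MR^2}<\frac{1}{3-4M/R}.
\end{equation}
Then there is an $\Omega_0>0$ such that all models with $0<\Omega<\Omega_0$
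have an absolutely continuous spectrum for every $m$.}
\item[(iii)] \emph{Inequality (\ref{crit}) holds for every polytrope of
finite radius with $1<\Gamma\le2$ and $C_s^2\le1/2$ at the center.}
\end{enumerate}

Write the spherical metric as
$-N^2dt^2+Q^2dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with
$Q^{-2}=1-2\mathcal M(r)/r$. Here and in Appendix~\ref{ineq} a prime
denotes $d/dr$. Define
\begin{gather*}
a=\frac{rN'}{N},\qquad y=\frac{r\bw'}{2\bw},\qquad g=\frac{1+y-a}{Q},\\
E=4\pi r^2Q^2\epsilon,\qquad P=4\pi r^2Q^2p .
\end{gather*}
The Einstein equations give $Q^2=1+2a-2P$. To leading order
$\cA=r^2\sin^2\theta\,\bw/N^2$, and Eq.~(\ref{B}) becomes
\begin{equation}\label{Bslow}
|B|=2\bw\sqrt{\cos^2\theta+g^2\sin^2\theta}.
\end{equation}
Appendix~\ref{ineq} shows that $\bw$ increases with $r$, that $|g|\le1$,
and that $a(R)<4$. The maximum of $|B|$ is therefore reached at the poles,
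where $\bw=\Omega(1-2I/R^3)$. This proves (i).

The gradient lines of $\cA$ obey $dr/d\theta=(rg/Q)\tan\theta$. Along them,
near the axis,
\[
|B|/b=1+\tfrac12\theta^2\left(g^2-1+2yg/Q\right)+O(\theta^4).
\]
The proper distance from the axis is $r\theta$ to leading order, and the
proper derivative of $b$ along the axis is $2yb/(rQ)$. Hence, as
$\Omega\to0$,
\begin{equation}\label{Dslow}
D\to\frac{Q^2-(1+y-a)(1+3y-a)}{4y^2}
  =\frac{(a-y)(4-a+3y)-2P}{4y^2}.
\end{equation}
At the surface $P=0$, $a=M/(R-2M)$ and $y=3I/(R^3-2I)$. The right side of
Eq.~(\ref{Dslow}) is positive there exactly when $y<a$, which is
inequality~(\ref{crit}). By continuity it is then positive on a compact
segment below the pole. On this segment the exact $D$ is positive, and the
gradient of $b$ is nonzero, for all small $\Omega$. Result~2 gives (ii).
Part (iii) is proved in Appendix~\ref{ineq}.

For $\Gamma=2$ the condition in (iii) is $\kappa n_c\le1/2$. It covers the
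whole stable branch, which ends near $\kappa n_c=0.32$. The sequence
studied in Ref.~\cite{bn} starts from the model BU0, with
$\kappa n_c=0.128$ and $M/R=0.146$. Its sufficiently slowly rotating
members therefore have a continuous spectrum. For this sequence, (i) and
(iii) also give
\[
\lim_{\Omega\to0}\frac\Lambda\Omega>2-\frac{4M/R}{3-4M/R}>1.75 .
\]
The fitted slope $1.674$ of Ref.~\cite{bn} thus underestimates the width of
the band at slow rotation.

\section{Conclusions}
\label{concl}

In the Cowling approximation, the inertial spectrum of a uniformly rotating
isentropic star fills the band (\ref{band}) without gaps. Its width is the
same for all $m$, and its center is exactly $-m\Omega$.

Every segment of the axis on which $D>0$ contributes the continuous
intervals (\ref{ac}). They are not produced by a truncation in the harmonic
index or in $\Omega$. Unlike Kojima's continuum they are present also for
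$m=0$. Their width is set by the variation of the frame dragging, so they
shrink to points in the Newtonian limit.

For such stars an expansion in eigenmodes misses part of the motion. Let a
perturbation $U$ have the projection $U_1$ on the range of $W$. The energy
product of $e^{itL}U$ with $e^{itL}U_1$ is constant, and the second
solution concentrates on the axis. By the Schwarz inequality, the energy of
$e^{itL}U$ in any tube around the axis has lower limit at least
$\|U_1\|^2$. Since $U_1=0$ only on a proper closed subspace, this
focusing occurs for generic initial data. In a real star it must eventually
be limited by viscosity or nonlinear effects.

Results 1 and 2 hold at any rotation rate below mass shedding. However, we
have verified $D>0$ only for $\Omega<\Omega_0$, and we have no estimate of
$\Omega_0$. For a given rapidly rotating model one has to evaluate
Eq.~(\ref{D}), which requires only the equilibrium metric. We have not
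determined the type of the spectrum in the rest of the band, and our
results do not exclude eigenmodes anywhere in it. We expect the focusing to
survive when the metric is perturbed, since its wavelength tends to zero,
but we have not proved this.

\appendix
\section{Error estimates for the wave packets}
\label{errors}

Call a function of $(t,s,Y)$ \emph{slow} if each norm
\[
\big\|Y^{i}\,\partial_Y^{j}\,\partial_s^{l}\,(t\partial_t)^{r}v
\big\|_{L^2(ds\,d^2Y)}
\]
is $O(t^\varepsilon)$. The exponent $\varepsilon$ may depend on the indices
but not on $f$, and must tend to zero as $\Sigma$ shrinks to $s_0$. Only
finitely many of these norms are used below.

The solutions of Eqs.~(\ref{prof}) are slow. In case (b),
\[
v=f\exp\Big(-ic|Y|^{2J}\int_1^t\tau^{-2J\eta(s)}d\tau\Big),
\]
and the claim follows from $2J\eta_0\ge1$ and the compact support of $f$.

In case (a), Eq.~(\ref{profa}) is the Schr\"odinger equation of a harmonic
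oscillator in the time $\ln t$. Its squared frequency is
$D-\frac14\ge-\varepsilon^2$ on a short $\Sigma$. Conjugation with its
unitary propagator maps $Y$ and $\partial_Y$ to linear combinations of
themselves, with coefficients $O((1+\ln t)\,t^\varepsilon)$. This bounds
the norms with $l=r=0$. Each $s$-derivative of $v$ solves the same equation
with a source consisting of $\Delta_Y$ and $|Y|^2$ applied to lower
$s$-derivatives. Duhamel's formula bounds these derivatives inductively.
Time derivatives are given by the equation itself.

We say that a function has \emph{order} $p$, and denote it by $[p]$, if it
equals $t^{p+\eta}\tilde v(t,s,t^\eta X)$ with $\tilde v$ slow. Its $L^2$
norm is then $O(t^{p+\varepsilon})$. Factors $\ln t$ and
$t^{\pm(\eta-\eta_0)}$ preserve slowness, so the chain rule gives the
following rules.
\begin{itemize}
\item A smooth factor that is $O(|X|^j)$ lowers the order by $j\eta_0$. In
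particular, terms containing derivatives of $\chi$ have arbitrarily low
order.
\item $\partial_X$ raises the order by $\eta_0$, while $\partial_t$ and
$1/k$ lower it by one.
\item $\partial_s$ and $T$ preserve the order. So does $e_0\cdot\nabla$,
since the transverse components of $e_0$ are $O(|X|)$.
\end{itemize}
Using $\eta_0\le\frac12$ and $\beta_\pm=O(|X|)$, Eqs.~(\ref{u}) and
(\ref{packet}) give
\[
u=[0],\quad w_0^{(1)}=[\eta_0-1],\quad \psi=[-1-\eta_0],\quad
w_-=[-1],\quad w_0^{(2)}=[\eta_0-2].
\]
This proves Eq.~(\ref{est2}).

Inserting Eqs.~(\ref{packet}) into Eqs.~(\ref{res}) leaves
\begin{align*}
\cR_-&=\partial_tw_--\beta_+w_0^{(2)}=[-2],\\
\cR_0&=Tw_0^{(2)}+\beta_-w_-+e_0\cdot\nabla\psi=[-1-\eta_0],\\
\cR_c&=\cD\big(w_0^{(2)}e_0\big)=[\eta_0-2].
\end{align*}
For $\cR_+$ we need the leading terms. Let
$\partial_\pm=(\partial_1\pm i\partial_2)/\sqrt2$. The operators
$\delta_\pm-\partial_\pm$ preserve the order, and
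$\cD(ue_+)=\partial_+u+[0]$. Also $k=tb'(1+O(|X|^2))$ and $S=b+O(|X|^2)$.
With Eq.~(\ref{beta}) we find
\begin{align*}
w_0^{(1)}&=\frac{i}{tb'}\,\partial_+u+[-1],\\
\psi&=-\frac\eta tX_+u-\frac{ib}{t^2b'^2}\,\partial_+u+[-1-2\eta_0].
\end{align*}
Now use $X_-\partial_+u+\partial_-(X_+u)=(X\cdot\partial_X+1)u$ and
$\partial_-\partial_+=\frac12\Delta_X$. The result is
\[
\cR_+=\partial_tu-\frac\eta t(X\cdot\partial_X+1)u+i(S-H)u
      -\frac{ib}{2t^2b'^2}\Delta_Xu+[-1-\eta_0].
\]
The dilation in Eq.~(\ref{u}) cancels the second term. The remainder in
Eq.~(\ref{eik}) contributes order $-(2J+2)\eta_0\le-1-2\eta_0$. Therefore
\[
\cR_+=\chi t^\eta\Big(\partial_tv+ic\,t^{-2J\eta}|Y|^{2J}v
      -\frac{ib}{2b'^2}\,t^{2\eta-2}\Delta_Yv\Big)+[-1-\eta_0].
\]
In case (a) the parenthesis vanishes by Eq.~(\ref{profa}). In case (b) only
its last term survives, with order $2\eta_0-2<-1$. All four residuals thus
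have order below $-1$. Choosing $\Sigma$ short enough proves
Eq.~(\ref{est1}).

\section{Inequalities for spherical stars}
\label{ineq}

In the variables of Section~\ref{slow}, the equations of stellar structure
and Hartle's equation for $\bw$ are
\begin{align*}
rQ'/Q&=E+P-a,\\
ra'&=(E+P)(1+a)+2P-a-2a^2,\\
ry'&=(E+P)(2+y)-3y-2y^2 .
\end{align*}
The regular solution has $y>0$ near the center, and the last equation keeps
$y$ positive. Hence $\bw$ increases. For $\zeta=y-a$ we obtain
\begin{align}
r\zeta'&=E-P-2a-\zeta\,(3+2y+2a-E-P),\label{zeta}\\
rQg'&=-a-2P-\zeta\,(3+2y+a).\nonumber
\end{align}
Wherever $g>1$ we have $\zeta>0$ and thus $g'<0$. Since $g(0)=1$, it
follows that $g\le1$.

For the lower bound we use Buchdahl's argument \cite{buchdahl}. The
function $G=N'/Q$ satisfies
\begin{equation}\label{G}
(r^2G)'=\frac NQ\,(E+3P).
\end{equation}
Since $\epsilon$ does not increase outwards, neither does $\mathcal M/r^3$.
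Equivalently, $E\le3(a-P)$. By Eq.~(\ref{G}), $G/r$ is then nonincreasing.
Hence
\[
N(r)>\int_0^rGQ\,d\tilde r\ge\frac{G(r)}{r}\int_0^r
 \frac{\tilde r\,d\tilde r}{\sqrt{1-2\mathcal M(r)\tilde r^2/r^3}}
 =\frac{Na}{1+Q}.
\]
So $a<1+Q$, which gives $g>-1$. At the surface $Q^2=1+2a$, and therefore
$a(R)<4$.

It remains to prove Result~3(iii), that is, $\zeta(R)<0$.
Equations~(\ref{zeta}) and (\ref{G}) give
\[
\Big(\frac{r^3\bw N}{Q}\,\zeta\Big)'=\frac{r^2\bw N}{Q}\,(E-P-2a)
 \le r^4\bw\,G'.
\]
Integrating by parts, and using $(r^4\bw)'=2r^3\bw(2+y)$, we see that it
suffices to show
\begin{equation}\label{goal}
\int_0^1\Big(\frac{G}{G(R)}-1\Big)\,\bw\,(2+y)\,x^3\,dx>0,\qquad x=r/R .
\end{equation}

Put $\xi=x^2$. The function $Q/N^2$ is nonincreasing, because its
logarithmic derivative is $(E+P-3a)/r\le0$. Hence
$-h'/r=\mu(Q/N^2)(G/r)$ is nonincreasing. So $h-1$ is a convex function of
$\xi$ that vanishes at $\xi=1$, and $(h-1)/(1-\xi)$ is nonincreasing.

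For a polytrope $n\propto(h-1)^{1/(\Gamma-1)}$, and $\epsilon/n$ increases
with $n$. When $\Gamma\le2$, both $n/(1-\xi)$ and $\epsilon/(1-\xi)$ are
therefore nonincreasing. Differentiating the first, and using the second in
the integral for $\mathcal M$, we get
\[
\frac{a}{C_s^2}=-\frac{rn'}{n}\ge\frac{2\xi}{1-\xi},\qquad
\frac{E}{a-P}=\frac{4\pi r^3\epsilon}{\mathcal M}
  \le\frac{15(1-\xi)}{5-3\xi}.
\]
The second bound gives $rQ'/Q\le a\max\{0,(10-12\xi)/(5-3\xi)\}$. The sound
speed is largest at the center, so $C_s^2\le\frac12$ everywhere. Thus
\[
-r\,(\ln nQ)'\ge\frac{2\xi}{1-\xi}\,\min\Big\{1,\frac{3\xi}{5-3\xi}\Big\}
 \ge\frac{6\xi^3}{1-\xi^3}.
\]
In the last step we used that both entries of the minimum are at least
$3\xi^2/(1+\xi+\xi^2)$. For the second entry this reduces to
$(2\xi-1)^2\ge0$. It follows that $nQ/(1-x^6)$ is nonincreasing.

For a polytrope, Eq.~(\ref{G}) reads
$(r^2G)'=4\pi\mu r^2nQ\,(1+2C_s^2/\Gamma)$. This is $x^2(1-x^6)$ times a
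nonincreasing function. Its normalized integral from the center is
therefore at least that of $x^2(1-x^6)$, which is $(3x^3-x^9)/2$. Hence
\[
\frac{G}{G(R)}-1\ge F(x)\equiv\frac{3x-x^7}{2}-1 .
\]
The function $F$ is concave, with $F(0)<0$, $F(1)=0$ and $dF/dx<0$ at
$x=1$. It changes sign exactly once in $(0,1)$, at a point $x_0$, from
negative to positive. The weight $\bw(2+y)$ increases, since
\[
r\,[\bw(2+y)]'=\bw\,[\,y+(E+P)(2+y)\,]>0 .
\]
The integral (\ref{goal}) is therefore at least the value of this weight at
$x_0$ times
\[
\int_0^1F\,x^3\,dx=\frac3{10}-\frac1{22}-\frac14=\frac1{220}>0 .
\]
This proves Result~3(iii).

\end{document}
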